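# The structure of Fano manifolds with Lefschetz defect 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casagrande proved that a Fano manifold with Lefschetz defect 2 becomes a conic bundle after a sequence of flips. We determine the flips and show that the conic bundle can be chosen to have a section, outside two explicit classes of exceptions. Thus every such manifold comes from one of three explicit constructions, and each construction is needed. We also answer the two open questions of her paper.

## 1. Introduction

We work over $\mathbb C$. For a prime divisor $D$ in a projective manifold $X$, let $N_1(D,X)\subset N_1(X)$ be the span of the curves in $D$, and let $\delta(D)$ be its codimension. The *Lefschetz defect* of a Fano manifold is $\delta_X=\max_D\delta(D)$. Throughout, $n=\dim X\ge3$.

### Known results

If $\delta_X\ge4$, then $X$ is a product with a del Pezzo surface [C12]. If $\delta_X=3$, it is an explicit blow-up of a $\mathbb P^2$-bundle [CRS]. For $\delta_X=2$ the best general result is [C26, Theorem 1.3], which refines [C14]. It gives a diagram of projective manifolds
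$$X\overset{\xi}{\dashrightarrow}X'\overset{\sigma}{\longrightarrow}P\overset{\varphi}{\longrightarrow}Y,\qquad \zeta=\varphi\sigma. \tag{1.1}$$
Here $\xi$ is a sequence of flips and $\varphi$ is an elementary conic bundle. The map $\sigma$ blows up a subvariety $A_P$ which maps isomorphically onto a smooth prime divisor $A\subset Y$. Over $A$, the map $\varphi$ is smooth and $\xi^{-1}$ is regular.

If $\varphi$ is not smooth, then $X=X'$ has a del Pezzo fibration $\psi\colon X\to T$. Its generic fibre is a plane blown up at two closed points, of degrees $1,4$ (*case (i)*) or $2,2$ (*case (ii)*), and case (i) is classified [C26, Theorems 1.4, 1.5].

Three problems are left open in [C26, §8].

- Does case (ii) occur, is $T$ then Fano, and what is the structure of $X$ (Question 8.1)?
- If $\varphi$ is smooth, is $Y$ weak Fano (Question 8.2)?
- If $\varphi$ is smooth and $X=X'$, can $X$ be reconstructed from data on $Y$ (Remark 8.3)?

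The last problem was solved for $\rho_X=3$ in [CD]. Pastorino [P] studied the situation where $X=X'$ and $A_P$ lies in a section of $\varphi$ ("Construction B"). Using the Mori–Mukai classification, he showed that it covers all threefolds with $\delta_X=2$ except the divisors of degree $(1,1,1,1)$ in $(\mathbb P^1)^4$.

### New results

For $k\ge2$, let $\mathbb G_m^2$ act on $\mathbb A^k\times\mathbb A^k\times\mathbb A^2$ by
$$(s,t)(u,v,a,b)=(st^{-1}u,\ s^{-1}tv,\ sa,\ tb).$$
The *local model* is $\mathbf X\dashrightarrow\mathbf X'\to\mathbf Y\to\mathbf Y_0$, where
$$\mathbf X=\{(u,a),(v,b),(a,b)\ne0\}/\mathbb G_m^2,\qquad \mathbf X'=\{u\neq0,\ (a,b)\ne0\}/\mathbb G_m^2,$$
$\mathbf Y=\{(u,v):u\ne0\}/\mathbb G_m$, and $\mathbf Y_0=\{u\otimes v\}$ is the cone over $\mathbb P^{k-1}\times\mathbb P^{k-1}$.

The divisor $-K_{\mathbf X}$ is ample over $\mathbf Y_0$. The fibre of $\mathbf X$ over the vertex consists of two copies of $\mathbb P^k$, namely $\{u=0\}$ and $\{v=0\}$, meeting in a point. The map $\mathbf X\dashrightarrow\mathbf X'$ is the standard flip of the first copy: it blows it up and contracts the exceptional divisor onto $\{v=b=0\}\cong\mathbb P^{k-1}$.

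In (1.1), let $L\subset X'$ be the indeterminacy locus of $\xi^{-1}$, and put $Z=\zeta(L)$. We call the diagram *standard* if:

- $\varphi$ is smooth and $Y$ is weak Fano;
- $Z$, which may be empty, is the exceptional locus of the anticanonical morphism $\pi\colon Y\to Y_0$;
- $X\dashrightarrow Y_0$ is a morphism;
- étale locally at each point of $\pi(Z)$, the diagram $X\dashrightarrow X'\to Y\to Y_0$ is a local model times $\mathbb A^{n-2k}$.

We also need the following construction. Let $D_1,D_2$ be divisors on a projective manifold $T$, and let $s_i\in H^0(T,2D_i)$ have smooth nonempty zero divisors. Let $x_0,x_1,x_2$ be the coordinates of $\Pi=\mathbb P_T(\mathcal O\oplus\mathcal O(D_1)\oplus\mathcal O(D_2))$. We denote by $X(T,D_1,D_2)$ the blow-up of $\Pi$ along the disjoint submanifolds
$$B_1=\{x_2=0,\ x_0^2=s_1x_1^2\},\qquad B_2=\{x_1=0,\ x_0^2=s_2x_2^2\}.$$

**Theorem A.** *A Fano manifold $X$ with $\delta_X=2$ is of at least one of the following types.*

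**(I)** *There are a standard diagram (1.1) and a section $S$ of $\varphi$ such that $A_P=S\cap\varphi^{-1}(A)$ and $\sigma(L)=S\cap\varphi^{-1}(Z)$.*

**(II)** *$X\cong V\times T_0$, where $V\subset(\mathbb P^1)^4$ is a smooth divisor of degree $(1,1,1,1)$ and $T_0$ is Fano or a point.*

**(III)** *$X\cong X(T,D_1,D_2)$, with data as in Theorem C.*

*None of the three types can be omitted.*

In type (I), $X$ is reconstructed from $Y$, $A$ and an extension of line bundles $0\to\mathcal O_Y\to\mathcal E\to\mathcal L\to0$ defining $S\subset P=\mathbb P(\mathcal E)$. One blows up the disjoint smooth centres $S\cap\varphi^{-1}(A)$ and $S\cap\varphi^{-1}(Z)$. One then contracts the divisors over the second centre along their other rulings. When $Z=\emptyset$ this is Construction B. We do not give a numerical criterion for the output of this construction to be Fano.

**Theorem B.** *Every diagram (1.1) constructed in [C26], that is, arising from a special MMP of type (b), is standard if $\varphi$ is smooth. In particular $Y$ is weak Fano, and $\xi$ consists of disjoint standard flips.*

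**Theorem C.** *The Fano manifolds in case (ii) are exactly the $X(T,D_1,D_2)$ for which $T$ is Fano, $\delta_T\le2$, and*
$$-K_T\pm D_1,\qquad -K_T\pm D_2,\qquad -K_T-D_1-D_2\quad\text{are ample.}\tag{1.2}$$
*They exist in every dimension $n\ge4$. For $n=4$ there are exactly two families, given by $(\mathbb P^2,\mathcal O(1),\mathcal O(1))$ and $(\mathbb P^1\times\mathbb P^1,\mathcal O(1,0),\mathcal O(0,1))$.*

We use the results of [C26] as input. Comparing degrees on ruled surfaces goes back to [W], and comparing them along an MMP to [C09]. The use of a $\mathbb G_m$-action in §4 is suggested by the link between bandwidth two actions and Atiyah flips in [ORSW].

## 2. Models

A *model* of a Fano manifold $X$ is a diagram (1.1) in which $\varphi$ is smooth and $\xi$ is any isomorphism in codimension one with $Z\cap A=\emptyset$. Then $\xi^{-1}$ is an open immersion on $X'\setminus L$.

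The base $Y$ is of Fano type [PS, Lemma 2.8]. So it is a Mori dream space [BCHM], $-K_Y$ is big, and its Mori cone is spanned by rational curves. It is also rationally connected [Zh], hence simply connected, and numerical and linear equivalence of divisors agree on it.

Write $T_\varphi=-K_{P/Y}$ and $\zeta^*A=E+\hat E$, where $E=\operatorname{Exc}\sigma$. Let $e,\hat e$ be the fibres of $E,\hat E\to A$. Contracting $\hat E$ instead of $E$ gives another model $\hat\varphi\colon\hat P\to Y$, with centre $A_{\hat P}$. The line bundles $N=T_\varphi|_{A_P}$ and $\hat N=T_{\hat\varphi}|_{A_{\hat P}}$ are the normal bundles of $E\cap\hat E\cong A$ in $\hat E$ and in $E$. Thus
$$N+\hat N=A|_A.\tag{2.1}$$

Let $p\colon W\to X$ and $q\colon W\to X'$ be the projections from the normalized graph of $\xi$. For a divisor $M$ on $X$ with transform $M'$, put $G_M=q^*M'-p^*M$, and let $G=G_{-K_X}$. The Cartier divisor $-G$ is $q$-ample. By the negativity lemma [KM, 3.39], $G$ is effective with support $q^{-1}(L)$. So for a curve $\Gamma\not\subset L$ in $X'$, with transform $\tilde\Gamma\subset W$,
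$$-K_{X'}\cdot\Gamma=-K_X\cdot p_*\tilde\Gamma+G\cdot\tilde\Gamma\ \ge1,\quad\text{and it is }\ge2\text{ if }\Gamma\text{ meets }L.\tag{2.2}$$

**Lemma 2.1.** *Let $C\not\subset Z$ be a rational curve in $Y$. Then $-K_Y\cdot C\ge1$, and $-K_Y\cdot C\ge2$ if $A\cdot C>0$.*

*Proof.* Replace $C$ by its normalization. Suppose $C\not\subset A$. Let $\Gamma$ be a minimal section of $P\times_YC\cong\mathbb F_m$, and $\Gamma'$ its transform in $X'$. Then
$$1\le-K_{X'}\cdot\Gamma'=-K_Y\cdot C-m-E\cdot\Gamma'.\tag{2.3}$$
If $C$ meets $A$, either $m\ge1$ or $\Gamma$ can be chosen to meet $A_P$.

Suppose $C\subset A$. By symmetry assume $\hat N\cdot C\ge N\cdot C$. On $E\times_AC\cong\mathbb F_m$, the locus $E\cap\hat E$ gives a section $\Sigma\equiv\Gamma+bF$, where $\Gamma$ is minimal, $F$ is a fibre and $b\ge0$. The class $-K_{X'/Y}$ restricts to $-K_{\mathbb F_m/C}-\Sigma$. Hence $1\le-K_{X'}\cdot\Gamma=-K_Y\cdot C-b$. If $A\cdot C>0$, then $2b-m=\hat N\cdot C>0$, so $b\ge1$. ∎

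Call a standard model *good* if $\zeta$ has a section containing $L$. Such a section meets exactly one of $E,\hat E$. Contracting that one shows that $X$ is of type (I).

**Lemma 2.2.** *Consider a standard model.*

(a) *Given $M\in N^1(Y)_{\mathbb Q}$, one can flop some components of $Z$ to obtain a standard model on which $M$ is $\pi$-nef.*

(b) *If $\zeta$ has a section disjoint from $L$, then $X$ has a good model.*

*Proof.* The local model has the symmetry $(u,a)\leftrightarrow(v,b)$. So over any chosen components of $\pi(Z)$ we may flip the other family of $\mathbb P^k$'s in $X$. This replaces $Y$ by its flop and changes nothing near $A$.

For (a), choose the components whose contracted lines are $M$-negative. If $h$ is ample on $Y$, the transform of $M+\varepsilon h$ is ample over $Y_0$. So the new base is projective, and hence so are the conic bundles over it.

For (b), flop all components, by taking $M=-h$. The transform of the section in $X$ misses $\{u=0\}$. The new fibres over the flopped locus are transforms of lines in $\{u=0\}$. So the new transform of the section contains no fibre, and is again a section. It can meet those fibres only in the new indeterminacy locus, so it contains that locus. ∎

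## 3. Balanced divisors

Let $\varphi\colon P\to Y$ be any smooth $\mathbb P^1$-fibration over a simply connected projective manifold. Call a prime divisor $D\subset P$ *balanced* if $N_1(D,P)$ does not contain the class of a fibre. Every section is balanced.

A balanced divisor is finite over $Y$, of some degree $d$, and $T_\varphi|_D\equiv\varphi^*\lambda|_D$ for a unique $\lambda\in N^1(Y)_{\mathbb Q}$. We call $\lambda$ its *slope*.

Let $g\colon\tilde Y\to Y$ be the normalization of $Y$ in the Galois closure of $\mathbb C(D)$, with group $\mathcal G$. On $\tilde\varphi\colon P\times_Y\tilde Y\to\tilde Y$, the divisor $D$ splits into sections $\Sigma_1,\dots,\Sigma_d$. Their normal bundles are numerically $g^*\lambda$, so $2\Sigma_i\equiv T_{\tilde\varphi}+\tilde\varphi^*g^*\lambda$. Hence
$$D\equiv\tfrac d2(T_\varphi+\varphi^*\lambda).\tag{3.1}$$
For $i\ne j$ we obtain:

- an effective Cartier divisor $\Delta_{ij}\equiv g^*\lambda$ on $\tilde Y$, over which $\Sigma_i$ and $\Sigma_j$ meet;
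- a line bundle $\epsilon_{ij}\equiv0$ with $\mathcal O(\Sigma_i-\Sigma_j)=\tilde\varphi^*\epsilon_{ij}$.

The group $\mathcal G$ permutes the $\Sigma_i$ faithfully, so it acts freely outside $\bigcup\Delta_{ij}$. In particular $\lambda\ne0$ if $d\ge2$.

A local frame of $\epsilon_{ij}$ amounts to a function $r_{ij}$ with divisor $\Sigma_i-\Sigma_j$. On the fibre over a point of $\Delta_{ij}$, such a function is a nonzero constant. Requiring this constant to be $1$ gives a canonical frame of $\epsilon_{ij}$ on $\Delta_{ij}$.

A numerically trivial line bundle on a normal projective variety has a unique flat unitary structure. By the maximum principle, a holomorphic frame on a compact reduced analytic subset has locally constant norm, so it is parallel. Therefore:

$(*)$ *The canonical frame extends to a unique germ of parallel frame of $\epsilon_{ij}$ along $\operatorname{Supp}\Delta_{ij}$.*

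**Lemma 3.1 (averaging).** *Let $K\subset Y$ be a nonempty Zariski closed set over which $D\to Y$ is bijective.*

(a) *$\varphi$ has a holomorphic section near $K$ which agrees with $D$ over $K$.*

(b) *Suppose that $K$ meets every prime divisor, that all $\epsilon_{ij}$ are trivial, and that $g^{-1}(K)$ lies in one connected component of each $\Delta_{ij}$. Then $\varphi$ has a global section $S\equiv D/d$ which agrees with $D$ over $K$.*

*Proof.* In (a), take the functions $r_{ij}$ near $g^{-1}(K)$ given by $(*)$. In (b), take the unique global $r_{ij}$ equal to $1$ over $g^{-1}(K)$. Put $r_{ii}=1$. By uniqueness, $r_{ij}r_{jl}=r_{il}$, and $\mathcal G$ permutes the $r_{ij}$. So the effective divisor
$$\bar\Sigma=\Sigma_j+\operatorname{div}\Big(\sum_ir_{ij}\Big)$$
is independent of $j$ and $\mathcal G$-invariant.

It is defined by a section $\bar s$ of the rank two bundle $\mathcal E=\tilde\varphi_*\mathcal O(\Sigma_j)$, and it is a section of $\tilde\varphi$ wherever $\bar s\ne0$. Over $g^{-1}(K)$ the sum equals $d$, so there $\bar s\neq0$ and $\bar\Sigma=\Sigma_j$. Invariant sections descend to $Y$. This proves (a).

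In (b), the zero locus of $\bar s$ misses $g^{-1}(K)$, so it contains no divisor. If nonempty, it would have pure codimension two and support a positive cycle representing $c_2(\mathcal E)$. But $c_2(\mathcal E)=0$, because $\Sigma_j$ is given by a nowhere vanishing section. ∎

**The input from [C26].** Diagram (1.1) is constructed in [C26, 3.2–3.6] from an MMP for $-D_X$, where $D_X\subset X$ is a prime divisor with $\delta(D_X)=2$. Let $D'\subset X'$ and $D\subset P$ be its transforms. "Type (b)" means that $D$ dominates $Y$ and $\delta(D)=1$. All steps of the MMP are positive on the divisor, so the loci they create lie in its transform. Thus, when $\varphi$ is smooth,
$$D\text{ is balanced},\qquad A_P\subset D,\qquad L\subset D'.\tag{3.2}$$

## 4. The flips

By (3.2), the next proposition implies Theorem B.

**Proposition 4.1.** *Suppose a model has a balanced divisor $D\subset P$ whose transform $D'$ contains $L$. Then the model is standard. Moreover $\delta(D')\ge\delta(D_X)$, where $D_X$ is the transform in $X$.*

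*Proof.* For $y\in Z$, the fibre $F_y$ of $\zeta$ is not contained in $D'$, hence not in $L$. By (2.2), its transform satisfies $G\cdot\tilde F_y=1$ and $-K_X\cdot p_*\tilde F_y=1$. So $\tilde F_y$ meets $G$ in a single point $w_y$, and $L\to Z$ is bijective.

**Step 1: $Y$ is weak Fano.** Let $C$ be the normalization of a curve in $Z$, and put $R=X'\times_YC$. The preimage of $L$ is a section $\Gamma\subset R$. Resolve $R\dashrightarrow W$ by a birational morphism $\hat R\to R$.

The pull-back of $-K_X$ to $\hat R$ is nef and big. Hence so is its push-forward $\Theta=-K_{X'}|_R-\Gamma$. Since $T_\varphi\cdot\Gamma=\Gamma^2$, we get
$$-K_Y\cdot C=\Theta\cdot\Gamma\ge0.$$
With Lemma 2.1 this shows that $-K_Y$ is nef.

The exceptional locus of $\pi$ is covered by rational curves, so it lies in $Z$ by Lemma 2.1. If $K_Y\cdot C=0$, the Hodge index theorem gives $\lambda\cdot C=\Gamma^2<0$. Thus $-\lambda$ is $\pi$-ample.

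On every fibre of $\hat R\to C$, the class $-K_X$ has degree one, and it already has degree one on $\tilde F_y$. So the other components are contracted in $X$. Hence $[p_*\tilde F_y]$ is constant on each connected component $Z_j$ of $Z$. Put
$$c_j=f-[p_*\tilde F_y]\in N_1(X)\qquad(y\in Z_j),$$
where $f$ is the class of a general fibre of $\zeta$. Let $G_j$ be the part of $G$ over $Z_j$.

**Step 2: for every divisor $M$ on $X$,**
$$G_M=\sum_j(M\cdot c_j)\,G_j.\tag{4.1}$$
Let $x\in L$ lie over $y\in Z_j$, and let $w\in q^{-1}(x)$. Degenerate general fibres of $\zeta q$ to a connected cycle of rational curves through $w$. This cycle is $\tilde F_y+C_w$, with $C_w\subset q^{-1}(x)$.

The class $p^*(-K_X)$ is $q$-ample and has degree one on $C_w$. So $C_w$ is an irreducible curve through $w$ and $w_y$, with $[p_*C_w]=c_j$.

Thus $p(q^{-1}(x))$ is covered by rational curves of class $c_j$ through one point. They have anticanonical degree one, so they belong to finitely many proper families. By [K, II.4.19–4.21], every curve in $p(q^{-1}(x))$ has class proportional to $c_j$. The difference of the two sides of (4.1) is therefore $q$-numerically trivial. It is also $q$-exceptional, so it vanishes.

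**Step 3: $X\to Y_0$ is a morphism, and $D\to Y$ is bijective over $Z$.** The divisor $G_j\neq0$ is effective and $p$-exceptional. So there is a $p$-contracted curve $\gamma$ with $G_j\cdot\gamma=-t<0$. The cycle $\Gamma=q_*\gamma$ lies in $L$, and (4.1) gives
$$M'\cdot\Gamma=-t\,M\cdot c_j\quad\text{for all }M.$$
Put $C=\zeta_*\Gamma$ and $r=-T_\varphi\cdot\Gamma=-\lambda\cdot C$.

Taking $M=-K_X$ gives $r=t-K_Y\cdot C\ge t$. Taking $M=D_X$ and using (3.1) gives
$$dr=t\,D_X\cdot c_j=t\,(d-D_X\cdot p_*\tilde F_y)\le td,$$
since $p(\tilde F_y)\not\subset D_X$. Hence
$$K_Y\cdot C=0,\qquad D_X\cdot c_j=d,\qquad D_X\cdot p_*\tilde F_y=0.$$

The last equality shows that $F_y$ meets $D'$ only in $L$. The first shows that the transform $M$ of $\zeta^*K_Y$ has $M\cdot c_j=0$ for all $j$. So $p^*M=q^*\zeta^*K_Y$, and $W\to Y_0$ factors through $X$.

Over the locus where $\pi$ is an isomorphism, both $-K_X$ and $-K_{X'}$ are relatively ample, so $X\cong X'$ there. Thus $Z=\operatorname{Exc}\pi$.

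**Step 4: a local $\mathbb G_m$-action.** Fix $y_0\in\pi(Z)$ and apply Lemma 3.1(a) to $K=\pi^{-1}(y_0)$. By Grothendieck's existence theorem and Artin approximation, we get an algebraic section $S_0$ over $Y_U$ which agrees with $D$ over $K$. Here $U$ is a connected affine étale neighbourhood of $y_0$ in $Y_0\setminus\pi(A)$, which we shrink freely.

The conormal bundle $\mathcal N$ of $S_0$ is numerically $-\lambda$ on $K$. So we may assume that $\mathcal N$ is ample and $K_{Y_U}$ is trivial. Kawamata–Viehweg vanishing gives $H^1(Y_U,\mathcal N)=0$. The complement of $S_0$ is an $\mathcal N$-torsor, so it has a section $S_\infty$. Thus $X'_U=\mathbb P(\mathcal O\oplus\mathcal N)$.

The fibrewise $\mathbb G_m$-action induces an action on the relative anticanonical model $X_U$. The divisor $S_0+S_\infty$ is cut out by an invariant anticanonical section. So the complement $\Omega\subset X_U$ of its transform is smooth and affine, and
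$$\mathcal O(\Omega)=\bigoplus_{m\in\mathbb Z}H^0(Y_U,\mathcal N^m),\qquad \Omega/\!/\mathbb G_m=U.\tag{4.2}$$

**Step 5: the local form.** The fibre of $\Omega$ over $y_0$ contains infinitely many orbits. So its unique closed orbit is a fixed point $x$.

Suppose $T_x\Omega$ has a weight $w$ with $|w|\ge2$. By Luna's slice theorem [Lu], there is an orbit with stabilizer $\mu_{|w|}$ whose closure contains $x$. Its closure in $X_U$ is complete, so it meets the transform of $S_0\cup S_\infty$. But the fixed locus of $\mu_{|w|}$ in $X_U$ is smooth, so these pointwise fixed divisors are connected components of it. This is a contradiction.

So the weights lie in $\{0,\pm1\}$. Their sum is zero, because an invariant anticanonical section is nonzero at $x$. Hence $+1$ and $-1$ have the same multiplicity $k$.

By Luna's theorem, after shrinking $U$, the variety $\Omega$ is the pull-back of $T_x\Omega$ along an étale map
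$$U\to T_x\Omega/\!/\mathbb G_m=\mathbf Y_0\times\mathbb A^{n-2k}.$$
Taking Proj of the nonnegative part of (4.2) recovers $(Y_U,\mathcal N)$. This determines $X'_U$ and its relative anticanonical model $X_U$. So the whole diagram is pulled back from the local model. Finally $k\ge2$, since $K\cong\mathbb P^{k-1}$ is not a point.

**Step 6: the last assertion.** The class $c_j$ is that of a line in a $\mathbb P^k$ with $k\ge2$, and $D_X\cdot c_j>0$. So $c_j\in N_1(D_X,X)$. If $M|_{D_X}\equiv0$, then $G_M=0$ by (4.1), and so $M'|_{D'}\equiv0$. Thus $\delta(D')\ge\delta(D_X)$. ∎

**Remark 4.2.** In Theorem B it matters that the diagram comes from a special MMP. Let $Y_1=\mathbb P_{\mathbb P^2}(\mathcal O\oplus\mathcal O(1)^2)$, and let $A$ be a general tautological divisor. The blow-up $X$ of $Y_1\times\mathbb P^1$ along $A\times\{0\}$ is Fano, since $-K_{Y_1}$ and $-K_{Y_1}-A$ are ample. It has $\rho_X=4$ and $\delta_X=2$. The divisor $A$ misses the flipping plane of $Y_1$. Flipping this plane gives a model of $X$ whose base is not weak Fano.

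## 5. Existence of a section when $\delta(A)=0$

In §§5–6 we assume $\delta_X=2$ and start from a model given by [C26]. It satisfies (3.2), so it is standard.

By Proposition 4.1, $\delta(D')\ge2$, so $\zeta_*\colon N_1(D',X')\to N_1(Y)$ is an isomorphism. Hence $D'$ is finite over $Y$, and its image $\hat D\subset\hat P$ is balanced, of some slope $\hat\lambda$.

Since $A_P\subset D$, we have $N\equiv\lambda|_A$. By (2.1),
$$N\text{ and }\hat N\text{ lie in the image of }N^1(Y)\to N^1(A).\tag{5.1}$$
The space $N^1(X')$ is spanned by $\zeta^*N^1(Y)$, $E$ and $\sigma^*T_\varphi$. The last two restrict to $N$ on $E\cap\hat E$. So $\dim N_1(E\cap\hat E,X)=\rho_Y-\delta(A)$, and $2\ge\delta(E)\ge\delta(A)+1$. Thus $\delta(A)\in\{0,1\}$.

We need a vanishing lemma. Fix an ample class $h$ on $Y$ and put $(M,M')=M\cdot M'\cdot h^{n-3}$. Call an effective $\mathbb Q$-divisor $\Lambda$ *positive* if $(\Lambda,\Lambda)>0$ and $(\Lambda,\Lambda_i)\ge0$ for all its components $\Lambda_i$.

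**Lemma 5.1.** *If $\Lambda$ is positive and $\mathcal L\equiv g^*\Lambda$ is a line bundle on $\tilde Y$, then $H^1(\tilde Y,\mathcal L^{-1})=0$.*

*Proof.* Cut by pull-backs of general members of $|rh|$, with $r\gg0$, down to a normal surface. By the Enriques–Severi–Zariski lemma, $H^1(\mathcal L^{-1})$ injects at each step. On the surface $\mathcal L$ is nef and big, and Kawamata–Viehweg vanishing on a resolution concludes. ∎

**Proposition 5.2.** *If $\delta(A)=0$, then $X$ has a good model.*

*Proof.* The hypothesis implies that $A$ meets every prime divisor of $Y$. If $d=1$, then $D'$ is the required section. Assume $d\ge2$, and put $d_1=D'\cdot e>0$ and $d_2=D'\cdot\hat e$, so that $d_1+d_2=d$.

If $d_2=0$, then $D'\cap\hat E=\emptyset$. So $D\to Y$ is bijective over $A$, and every $\Delta_{ij}$ contains $g^{-1}(A)$.

If $d_2>0$, then $A_{\hat P}\subset\hat D$, so $\hat N\equiv\hat\lambda|_A$. By (2.1) and $\delta(A)=0$ we get $\lambda+\hat\lambda\equiv A$. Computing $-K_{X'/Y}|_{D'}$ from $P$ and from $\hat P$ gives $\zeta^*\lambda-E\equiv\zeta^*\hat\lambda-\hat E$ on $D'$. Pushing forward to $Y$ gives $d(\lambda-\hat\lambda)\equiv(d_1-d_2)A$. Hence $\lambda\equiv\frac{d_1}dA$.

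In both cases there is an effective $\mathbb Q$-divisor $\Lambda\equiv\lambda$ whose support contains $A$. Its support is therefore connected.

It suffices to verify the hypotheses of Lemma 3.1(b) for $K=A$. Indeed, the resulting section $S\equiv D/d$ contains $A_P$, so it lifts to a section of $\zeta$. It is negative on the lines covering $L$, so it contains $L$.

*Case 1: $\kappa(\Lambda)=0$.* The divisors $g_*\Delta_{ij}$ are multiples of $\Lambda$, so $g$ is étale outside $\Lambda$. A $\Lambda$-MMP contracts all components of $\Lambda$. So $\tilde Y$ is birational to a finite cover, étale in codimension one, of a variety of Fano type. Such a cover is of Fano type, so resolutions of $\tilde Y$ are rationally connected [Zh].

It follows that the $\epsilon_{ij}$ are trivial and that $\Delta_{ij}\sim_{\mathbb Q}g^*\Lambda$. Since $\kappa(g^*\Lambda)=0$, we get $\Delta_{ij}=g^*\Lambda$. In particular $D\to Y$ is bijective over $A$.

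The group $\mathcal G$ acts transitively on the connected components of $g^{-1}(\operatorname{Supp}\Lambda)$. By the holomorphic Lefschetz formula on an equivariant resolution, each element of $\mathcal G$ has a fixed point in $\tilde Y$. For a nontrivial element this point lies over $\Lambda$, so every element preserves a component. A transitive action of a finite group on at least two objects always has an element with no fixed object. Hence there is only one component, and Lemma 3.1(b) applies.

*Case 2: $\kappa(\Lambda)>0$ and $d_2=0$.* Let $\Lambda_0\ne0$ be the movable part of a multiple of $\Lambda$. Then $(\Lambda_0,\Lambda_0)\ge0$ and $(\Lambda_0,A)>0$, so $\Lambda_0+tA$ has positive square for small $t>0$. Hence $\Lambda$ is big on a general complete intersection surface.

The components of $\Lambda$ restrict to distinct irreducible curves on this surface. So the Zariski decomposition there is induced by a decomposition $\Lambda=\Lambda^++\Lambda^-$ on $Y$, with $\Lambda^+$ positive and $\Lambda^-\ge0$. Zariski decompositions on surfaces are compatible with generically finite pull-back, and the negative part lies in every effective divisor of the class. Therefore
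$$\Delta^+_{ij}:=\Delta_{ij}-g^*\Lambda^-\ \ge0,\qquad \Delta_{ij}^+\equiv g^*\Lambda^+.$$

Choose $r$ with $r\Delta_{ij}^+$ Cartier. By Lemma 5.1, this divisor is connected. By $(*)$, $\epsilon_{ij}$ is trivial on the scheme $r\Delta^+_{ij}$. A trivializing section lifts to $\tilde Y$, again by Lemma 5.1. So $\epsilon_{ij}$ is trivial.

Every irreducible component of $g^{-1}(A)$ meets $\Delta^+_{ij}$, for otherwise $\Lambda^+|_A\equiv0$, contrary to $\delta(A)=0$. So Lemma 3.1(b) applies.

*Case 3: $\kappa(\Lambda)>0$ and $d_2>0$.* Here we argue directly. We have $\kappa(A)>0$ and $A$ meets every prime divisor, so $(A,A)>0$. Thus $\frac{d_1}dA\equiv\lambda$ is positive.

The complement of $\Sigma_1$ is a torsor under its conormal bundle. By Lemma 5.1 it has a section $\Sigma_\infty$, whose normal bundle is numerically $-g^*\lambda$. Two distinct $\mathcal G$-conjugates of $\Sigma_\infty$ would meet over an effective divisor of class $-g^*\lambda$, which is impossible. So $\Sigma_\infty$ descends to a section of $\varphi$ disjoint from $D$. By (3.2) it lifts to a section of $\zeta$ disjoint from $L$, and Lemma 2.2(b) applies. ∎

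## 6. The case $\delta(A)=1$

The flops of Lemma 2.2 preserve (5.1) and the equality $\delta(A)=1$. We no longer use the divisor $D$.

**Lemma 6.1.** *Let $0\ne M\in N^1(Y)_{\mathbb Q}$ satisfy $M|_A\equiv0$, and flop so that $M$ is $\pi$-nef.*

(a) *If $M$ is pseudoeffective, some prime divisor is disjoint from $A$.*

(b) *Otherwise there is a smooth $\mathbb P^1$-fibration $\tau\colon Y\to T$ whose fibre $\ell$ has $M\cdot\ell<0$.*

*Proof.* The class $-K_Y+tM$ is nef for small $t>0$. So we can run an $M$-MMP with scaling of $-K_Y$. Its rays $R_i$ are all $K$-negative, and its varieties $Y=Y^1,Y^2,\dots$ are terminal. As long as nothing has changed near $A$, no curve of $R_i$ lies in $A$. So if $A\cdot R_i\le0$, the locus of $R_i$ is disjoint from $A$.

Suppose there is a first index $i$ with $A\cdot R_i>0$. The contraction of $R_i$ is finite on $A$, so its fibres have dimension at most one. A component $C$ of a nontrivial fibre is a rational curve which meets $A$ and is not contained in it. Let $C_Y\subset Y$ be its transform. By [KM, 3.38] (see [C09, Lemma 3.8]) and Lemma 2.1,
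$$-K_{Y^i}\cdot C\ge-K_Y\cdot C_Y\ge2.$$
The first inequality is strict if $C$ meets a locus created by an earlier step.

If the contraction were birational, we would have $-K_{Y^i}\cdot C\le1$ by [I, Lemma 1.1], because $C$ contains a smooth point of $Y^i$. So it is of fibre type. Then $C$ is part of a limit of general fibres, and $-K_{Y^i}\cdot C\le2$.

Such curves cover $Y^i$, so there were no earlier steps and $i=1$. By [W, Theorem 1.2] the contraction is a conic bundle. It is smooth, since no fibre component has degree one.

If $M$ is not pseudoeffective, the MMP ends with a fibre type contraction, so such an index exists. This proves (b).

If $M$ is pseudoeffective, no such index exists. Either some step contracts a divisor disjoint from $A$, or $M$ becomes semiample and nonzero. In the latter case a general member of $|rM|$ misses $A$. ∎

In case (b), $T$ is simply connected and $A$ is balanced for $\tau$. Let $a$ be its degree and $\mu$ its slope. By (3.1), omitting pull-backs,
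$$A|_A\equiv a\mu,\qquad K_{A/T}\equiv(a-1)\mu.\tag{6.1}$$

**Lemma 6.2.** *In case (b), either $X$ has a good model, or the following hold: $a=2$, $N\equiv\mu$, and $P=Y\times_TY_1$ for a smooth $\mathbb P^1$-fibration $Y_1\to T$ such that $X'\to P\to Y_1$ is also a model of $X$.*

*Proof.* By (2.3), each $P|_\ell$ is $\mathbb F_0$ or $\mathbb F_1$. The type is constant, by deformation invariance of parity. If it is $\mathbb F_1$, the $(-1)$-curves sweep out a section of $\varphi$. By (2.2) and (2.3) this section misses $A_P$ and $L$, so Lemma 2.2(b) applies. The same holds for $\hat P$.

So assume both types are $\mathbb F_0$. For general $\ell$ the two surfaces differ by $a$ elementary transformations, so $a$ is even. Since $P$ is trivial on each $\ell$, we have $P=Y\times_TY_1$.

A fibre $\gamma$ of $P\to Y_1$ is not contained in $A_P$, and its transform $\gamma'$ is not contained in $L$. We have $-K_{X'}\cdot\gamma'=2-E\cdot\gamma'$. By (2.2), $\gamma\cap A_P$ has length at most one, and if it is nonempty then $\gamma'\cap L=\emptyset$. So $A_P$ embeds as a divisor $A_1\subset Y_1$, and we get a model.

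By (5.1), and since $A$ is balanced, $T_{Y_1/T}|_{A_1}=N$ is numerically the pull-back of a class $\mu_1$ on $T$. So $A_1$ is balanced of slope $\mu_1$. The second formula of (6.1), applied to $A$ and to $A_1$, gives $\mu_1=\mu$.

Thus $N\equiv\mu$, and likewise $\hat N\equiv\mu$. Now (2.1) and (6.1) give $a\mu=2\mu$. As $a\ge2$, we have $\mu\ne0$, so $a=2$. ∎

**Proposition 6.3.** *If $\delta(A)=1$, then $X$ has a good model or is of type (II).*

*Proof.* Assume that $X$ has no good model.

**Step 1: no prime divisor is disjoint from $A$.** Suppose $B$ is one, and apply Lemmas 6.1(b) and 6.2 to $M=-B$. Both $A$ and $B$ are finite over $T$. Of two disjoint prime divisors which are finite over the base of a simply connected $\mathbb P^1$-fibration, one is a section [C26, Lemma 2.6]. Since $a=2$, the divisor $B$ is a section.

Let $C$ be a $\pi$-contracted curve, so $B\cdot C\le0$. The hyperplane $B^\perp$ contains $N_1(A,Y)$ and maps isomorphically to $N_1(T)$. If $B\cdot C=0$, then $C$ is numerically proportional to a curve in $A$ lying over $\tau(C)$. This is impossible, because $A\cap Z=\emptyset$. So $B\cdot C<0$, and $Z\subset B$.

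Therefore $B\times_TY_1$ is a section of $P\to Y_1$ which misses $A_P$ and contains $\sigma(L)$. By Proposition 4.1 the model over $Y_1$ is standard, hence good. This is a contradiction.

**Step 2: two fibrations.** Take $M\ne0$ with $M|_A\equiv0$. By Step 1 and Lemma 6.1(a), neither $M$ nor $-M$ is pseudoeffective. We get two standard models over $Y_0$, with bases $Y$ and $Y^+$, and two different fibrations $\tau\colon Y\to T$ and $\tau'\colon Y^+\to T'$. Both satisfy the second alternative of Lemma 6.2. Let $\ell,\ell'$ be general fibres, which avoid the flopped loci, and let $\mu,\mu'$ be the slopes of $A$.

Identify $N^1(Y)=N^1(Y^+)$. Using (3.1), put
$$H=T_\tau-\tfrac12A\equiv\tfrac12A-\tau^*\mu,\qquad H'=T_{\tau'}-\tfrac12A\equiv\tfrac12A-\tau'^*\mu'.$$
Both classes vanish on $A$, so $H'=cH$ for some $c$. Also $H\cdot\ell=H'\cdot\ell'=1$.

The line bundle $T_\tau|_{\ell'}$ maps nontrivially to the trivial normal bundle of $\ell'$. So $T_\tau\cdot\ell'\le0$, and $1/c=H\cdot\ell'\le-1$. Symmetrically $c\le-1$. Hence $c=-1$, which gives
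$$T_\tau\equiv\tau'^*\mu',\qquad T_{\tau'}\equiv\tau^*\mu,\qquad A\equiv T_\tau+T_{\tau'}.\tag{6.2}$$

**Step 3: $Y$ is a product.** The branch divisor of the double cover $A\to T'$ is smooth, of class $2\mu'$. By (6.2), its preimage gives a reduced divisor $Q\in|2T_\tau|$ on $Y$.

On the fibres of $\tau$, an equation of $Q$ is a binary quartic. The discriminant is a $\mathrm{PGL}_2$-invariant function on $H^0(\mathbb P^1,-2K_{\mathbb P^1})$, so it defines a regular function on $T$. This function is constant, and it is nonzero because $Q$ is reduced.

So $Q\to T$ is étale and consists of four disjoint sections. Hence $Y\cong T\times\mathbb P^1$. Then $Z=\operatorname{Exc}\pi$ is a union of fibres of $\tau$. Since $Z\cap A=\emptyset$, it is empty. Thus $X=X'$ and $Y=Y^+$. By symmetry $Y\cong T'\times\mathbb P^1$.

Let $u,v\colon Y\to\mathbb P^1$ be the two projections, so that $T_\tau=u^*\mathcal O(2)$ and $T_{\tau'}=v^*\mathcal O(2)$. By (6.2), $u$ factors through $\tau'$ and $v$ factors through $\tau$. So $T\cong u^{-1}(0)\cong T_0\times\mathbb P^1$ for some $T_0$, and $Y\cong T_0\times\mathbb P^1\times\mathbb P^1$ with projections $u,v$. By (6.2) again, $A=T_0\times C$ for a smooth curve $C$ of bidegree $(2,2)$.

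**Step 4: $X$ is a product.** The fibration $P\to Y$ is trivial on all fibres of $\tau$ and $\tau'$. So it is pulled back from a $\mathbb P^1$-fibration $P_0\to T_0$. The centre $A_P$ is the graph of a $T_0$-morphism $w\colon T_0\times C\to P_0$ with
$$w^*T_{P_0/T_0}=N\equiv v^*\mathcal O(2).$$
The sections $w(T_0\times\{c\})$ thus have numerically trivial normal bundles, so any two are equal or disjoint. Hence $P_0\cong T_0\times\mathbb P^1$, and $w$ is induced by a double cover $C\to\mathbb P^1$.

Therefore $X\cong T_0\times V$, where $V$ is the blow-up of $(\mathbb P^1)^3$ along an elliptic curve of tridegree $(2,2,2)$. The threefold $V$ is Fano, with $\rho_V=4$ and $(-K_V)^3=24$. By [MM] it is a divisor of degree $(1,1,1,1)$ in $(\mathbb P^1)^4$. ∎

## 7. Proof of Theorem C

**The construction.** Let $X=X(T,D_1,D_2)$, with projection $\psi\colon X\to T$. Put $Y=\mathbb P_T(\mathcal O\oplus\mathcal O(D_1+D_2))$, with coordinates $y_0,y_1$. Let $H,H'$ be the tautological classes of $\Pi$ and $Y$. The union $B_1\cup B_2$ is the complete intersection $x_1x_2=x_0^2-s_1x_1^2-s_2x_2^2=0$. Hence
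$$X=\{y_0x_1x_2=y_1(x_0^2-s_1x_1^2-s_2x_2^2)\}\subset\Pi\times_TY,$$
and adjunction gives
$$-K_X=H+H'-K_T-D_1-D_2.$$

Under the Segre embedding, this is the restriction of the tautological class of a sum of six line bundles on $T$. These are $-K_T$ and the five in (1.2). So (1.2) implies that $T$ and $X$ are Fano.

Conversely, $X$ contains five subvarieties which are finite and surjective over $T$: the three coordinate sections of $\Pi$ with $y_1=0$, and the two $B_i$ with $y_0=0$. On them $-K_X$ is the pull-back of the five classes in (1.2). So $X$ is Fano if and only if (1.2) holds.

We have $\rho_X=\rho_T+3$. Every fibre of $\psi$ is irreducible, and its curves span $\ker\psi_*$. So the prime divisors not dominating $T$ are the $\psi^{-1}(B)$ with $B\subset T$ prime, and $\delta(\psi^{-1}(B))=\delta(B)$. Prime divisors dominating $T$ have $\delta\le2$.

Let $F_i$ be the exceptional divisor over $B_i$, and put $E_i=\{x_i=y_1=0\}$. The latter is a $\mathbb P^1$-bundle over $T$, with fibre $e_i$, so $\delta(E_i)=2$. Thus $\delta_X=\max(2,\delta_T)$.

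Assume (1.2) and $\delta_T\le2$. The map $X\to Y$ is a conic bundle of relative Picard number two, with discriminant $y_1(y_0^2-4s_1s_2y_1^2)$. The preimage of $\{y_1=0\}$ is $E_1\cup E_2$. Contracting $E_1$ gives a non-smooth elementary conic bundle $P\to Y$.

The divisor $F_2$ has $F_2\cdot e_1=2$. It is disjoint from $E_2$ and $F_1$, so $\delta(F_2)=2$. Hence $X\to P\to Y$ is a special MMP for $-F_2$, of type (b) by [C26, Lemma 3.3]. The generic fibre of $\psi$ shows that we are in case (ii).

**The converse.** Let $X$ be in case (ii). We use the following facts from [C26, 4.3–4.13].

- $\psi$ is flat, its general fibre has Picard number 5, and $E,\hat E$ are $\mathbb P^1$-bundles over $T$.
- There is a contraction $\alpha\colon X\to\Pi$ over $T$ which blows down two disjoint divisors $F,\hat F$ to smooth irreducible centres $B_1,B_2$ of codimension two, each of degree two over $T$. The variety $\Pi$ is smooth.
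- $E\cap F=\hat E\cap\hat F=\emptyset$ and $\hat F\cdot e=F\cdot\hat e=2$. Moreover $\hat E$ and $E$ have degree one on the fibres of $F$ and $\hat F$ respectively.

So $\Pi\to T$ is elementary and equidimensional, with general fibre $\mathbb P^2$. Since $-K_\Pi\cdot\alpha_*e=3$, the divisor $\alpha(E)$ cuts a line on that fibre. By Fujita's lemma [F, 2.12], $\Pi\to T$ is a $\mathbb P^2$-bundle.

No fibre $e$ or $\hat e$ lies in $F\cup\hat F$, because it meets both $E$ and $\hat E$. So $\alpha(E)$ and $\alpha(\hat E)$ cut distinct lines on every fibre, and they meet in a section $\Sigma_0$.

The affine line bundles $\alpha(\hat E)\setminus\Sigma_0$ and $\alpha(E)\setminus\Sigma_0$ contain $B_1$ and $B_2$ respectively. These are therefore finite flat double covers of $T$. Their fibrewise midpoints form sections $\Sigma_1$ and $\Sigma_2$.

The three sections are independent in each fibre, so $\Pi=\mathbb P_T(\mathcal O\oplus\mathcal O(D_1)\oplus\mathcal O(D_2))$ with the $\Sigma_i$ as coordinate sections. In these coordinates the $B_i$ have the equations given in §1. The divisor of $s_i$ is smooth because $B_i$ is smooth. It is nonempty because $B_i$ is irreducible and $T$ is simply connected. So $X=X(T,D_1,D_2)$, and the first part gives (1.2) and $\delta_T\le2$.

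**Existence.** For $n\ge4$, take $T=\mathbb P^{n-2}$ and $D_1=D_2=\mathcal O(1)$.

Let $n=4$. By (1.2), the nonzero pseudoeffective classes $D_i$ vanish on every $(-1)$-curve of $T$. So $\rho_T\le2$. On $\mathbb F_1$, both $D_i$ would be positive multiples of the pull-back of a line, and $-K_T-D_1-D_2$ would not be positive on the ruling. On $\mathbb P^2$ and $\mathbb P^1\times\mathbb P^1$, condition (1.2) leaves exactly the stated data, up to symmetry. ∎

## 8. Proof of Theorem A

Take a diagram (1.1) from [C26]. If $\varphi$ is smooth, Propositions 5.2 and 6.3 give type (I) or (II). In case (ii), Theorem C gives type (III). In case (i), [C26, 5.12–5.17] shows that $X$ is the blow-up of a $\mathbb P^1$-bundle over a Fano manifold along a smooth prime divisor of a section. This is type (I) with $Z=\emptyset$.

It remains to see that each type is needed. Types (II) and (III) have $\rho_X\ge4$, so the examples of [CD] with $\rho_X=3$ require type (I). For $n=3$, type (I) is Construction B and type (III) is empty by (1.2). So $V$ requires type (II), by [P].

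Finally let $X=X(\mathbb P^2,h,h)$, where $h$ is a line. It has $n=\rho_X=4$, so it is not of type (II). Suppose it is of type (I), with divisors $E,\hat E$ and fibres $e,\hat e$.

We have $-K_X=H+H'+h$ with three nef summands, and $-K_X\cdot e=1$. If $h\cdot e>0$, then $H\cdot e=H'\cdot e=0$. This forces $e$ into the surface $\{x_1=x_2=y_1=0\}$, which is impossible since these curves cover a divisor. So $e$, and likewise $\hat e$, is contracted by $\psi$.

The relative cone of $\psi$ is spanned by the fibres of $E_1,E_2,F_1,F_2$ [C26, 4.11]. Since $E\cdot e<0$ and $\hat E\cdot\hat e<0$, both $E$ and $\hat E$ are among these four divisors. The condition $E\cdot\hat e=\hat E\cdot e=1$ then forces $\{E,\hat E\}=\{E_1,E_2\}$.

But $\operatorname{Pic}X$ is generated by $h,H,F_1,F_2$, which have degrees $0,2,2,2$ on $e_1+e_2$. So no divisor has degree one on $e+\hat e$, and there is no section. Thus $X$ requires type (III). ∎
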